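\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{otherthm}{Theorem}[section]
\newtheorem{lemma}[otherthm]{Lemma}
\newtheorem{corollary}[otherthm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\drift}{drift}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
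\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Mean dimension and denseness of domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a minimal homeomorphism of an infinite compact metric space, we determine the homotopy classes of vector bundle automorphisms over it in which domination is dense. For fibers of dimension at least $3$, denseness holds if and only if the base has zero mean dimension and some member of the class has a proper nontrivial invariant subbundle. In dimension $2$ there is one further condition. This completes a theorem of Bochi on minimal diffeomorphisms of manifolds. Zero mean dimension also turns out to be necessary and sufficient for the generic dichotomy between domination and subexponential distortion, which answers a question of Avila and Bochi. One of the tools is a formula for the least displacement of sections under a fiberwise isometry, valid for arbitrary connected Riemannian fibers.
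\end{abstract}

\maketitle

\section{Introduction}

\subsection{The role of the base}

Periodic orbits can prevent a linear cocycle from being approximated by cocycles with a dominated splitting, and so can the homotopy class of the cocycle. Bochi \cite[Theorem~1]{Bo2} proved that if the base is a minimal diffeomorphism of a compact manifold of positive dimension, and the fibers have dimension at least $3$, then homotopy is the only robust obstruction. He expected the smoothness assumption to be excessive. The case of $\SL(2,\R)$-cocycles, where rotation numbers intervene, had been studied by Avila, Bochi, and Damanik \cite{ABD1,ABD2}.

These results start from a dichotomy: over a minimal base of finite dimension, a generic cocycle either is dominated or distorts angles at a subexponential rate. This is due to Avila and Bochi \cite{AB} for $\SL(2,\R)$ and to Bochi \cite{Bo1} in general. Both papers leave open whether the hypothesis on the dimension of the base is needed.

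We show that for both problems the exact requirement on a minimal base is that its \emph{mean dimension} be zero. Positive mean dimension is an obstruction of a new kind, and it is present in every homotopy class of every bundle of fiber dimension at least $2$.

\subsection{When domination is dense}

Throughout the paper, $f$ is a homeomorphism of a compact metric space $X$, and $\cM$ is the set of its invariant Borel probability measures. For a finite open cover $\cU$ of $X$, let $D(\cU)$ be the least $d$ such that $\cU$ has an open refinement in which no point belongs to more than $d+1$ sets. The mean dimension, introduced by Gromov, is
$$
\mdim f \coloneqq \sup_{\cU} \lim_{n\to\infty} \frac1n D\big(\cU \vee f^{-1}\cU \vee \dots \vee f^{-(n-1)}\cU\big).
$$
It vanishes if $X$ has finite dimension, if $f$ has finite entropy, or if $f$ has only countably many ergodic measures. There are also minimal homeomorphisms for which it is positive. See \cite{LW} for these facts.

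Let $\E$ be a real $m$-plane bundle over $X$, with a Riemannian metric. As in \cite{Bo2}, $\Aut(\E,f)$ is the space of automorphisms of $\E$ over $f$ with the uniform topology, and its path components, which are open, are the \emph{fibered homotopy classes}. The restriction of a power $A^n$ to the fiber $\E_x$ is written $A^n(x)$. We call $A$ \emph{dominated} if it preserves a splitting $\E = \E^1\oplus\E^2$ into nonzero subbundles and there is $\ell\ge1$ such that $\|A^\ell v_1\| > \|A^\ell v_2\|$ for all $x$ and all unit vectors $v_i \in \E^i_x$. This does not depend on the metric, and the set $\cD$ of dominated automorphisms is open.

The case $m=2$ requires one more definition. Let $\hat X$ be the double cover of $X$ formed by the pairs $(x,o)$, where $o$ is an orientation of $\E_x$. All elements of a class $\cC$ induce the same homeomorphism $\hat f$ of $\hat X$. A function on $\hat X$ is \emph{odd} if it changes sign when $o$ is reversed. Let $G(\cC)$ be the group of odd continuous functions $\beta \colon \hat X\to\R$ such that
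$$
\beta \equiv \alpha\circ\hat f - \alpha \pmod \pi \quad \text{for some odd continuous } \alpha\colon \hat X \to \R/\pi\Z.
$$
This is a twisted form of the group that defines the Schwartzman asymptotic cycle; see \S~\ref{ss.schwartzman}.

\begin{theorem}\label{t.dense}
Let $f$ be a minimal homeomorphism of an infinite compact metric space $X$. Let $\E$ be an $m$-plane bundle over $X$ with $m\ge2$, and let $\cC\subset\Aut(\E,f)$ be a fibered homotopy class. The dominated automorphisms are dense in $\cC$ if and only if all of the following hold:
\begin{enumerate}
\item\label{i.mdim} $\mdim f = 0$;
\item\label{i.sub} some element of $\cC$ has a proper nontrivial invariant subbundle;
\item\label{i.rot} either $m\ge3$, or $m=2$ and $G(\cC)$ is uniformly dense in the space of odd continuous functions $\hat X\to\R$.
\end{enumerate}
\end{theorem}

Thus Bochi's theorem extends to all minimal homeomorphisms of zero mean dimension, and to no others. The case $m=2$ includes the nontrivial and non-orientable bundles left open in \cite[\S~5.3]{Bo2}.

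If $L$ is an isomorphism between inner product spaces, let $\kappa(L)\coloneqq\log(\|L\|\,\|L^{-1}\|)$. An automorphism $A$ is \emph{uniformly subexponentially quasiconformal} if $\frac1n\sup_x\kappa(A^n(x))\to0$. For brevity, we call $A$ \emph{tame} if it has this property or is dominated.

\begin{theorem}\label{t.tame}
Let $f$, $X$, and $\E$ be as in Theorem~\ref{t.dense}.
\begin{enumerate}
\item\label{i.zero} If $\mdim f=0$, then the tame automorphisms form a residual subset of $\Aut(\E,f)$.
\item\label{i.pos} If $\mdim f>0$, then every neighborhood of an isometric automorphism contains a nonempty open set with no tame element.
\end{enumerate}
\end{theorem}

Part~(\ref{i.zero}) is an adaptation of the argument of \cite{Bo1}; the main point is part~(\ref{i.pos}). Tameness is unaffected by multiplication by positive functions. So over \emph{every} minimal base of positive mean dimension there is a nonempty open set of $\SL(2,\R)$-cocycles that are not uniformly hyperbolic and do not have uniform subexponential growth. In particular, the dimension hypothesis cannot be deleted from \cite{AB} or \cite{Bo1}.

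\subsection{Displacement and drift of fiberwise isometries}

Let $Z\to X$ be a fiber bundle whose typical fiber is a connected manifold $Y$. Suppose that each fiber $Z_x$ has a Riemannian metric, and that in the bundle charts $U\times Y$ these are smooth metrics on $Y$ which are jointly continuous on $U\times TY$. A \emph{fiberwise isometry} over $f$ is a homeomorphism $g$ of $Z$ that maps each $Z_x$ isometrically onto $Z_{f(x)}$. A continuous section $\omega$ is \emph{$\epsilon$-almost invariant} if $\mathrm{d}(g(\omega(x)),\omega(f(x)))<\epsilon$ for all $x$.

Let $I\coloneqq[0,1]$. By a \emph{link} we mean a continuous family $H$ of paths $H_x\colon I\to Z_x$ such that
$$
g(H_x(1)) = H_{f(x)}(0) \quad\text{for all } x\in X.
$$
The section of the link is $x\mapsto H_x(0)$. The sections that arise in this way are those that are \emph{invariant up to homotopy}, i.e., homotopic through sections to their images under $g$. Two links are \emph{homotopic} if they are joined by a continuous family of links. A link determines paths $\gamma_x\colon\R\to Z_x$ by
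\begin{equation}\label{e.gamma}
\gamma_x(j+t) \coloneqq g^{-j}\big(H_{f^j(x)}(t)\big) \qquad (j\in\Z,\ t\in I).
\end{equation}
If $c$ is a path in a fiber, let $\lambda(c)$ be the infimum of the lengths of the piecewise smooth paths homotopic to $c$ in that fiber, with fixed endpoints. Define
$$
\disp H \coloneqq \sup_x \lambda(H_x), \qquad
\drift H \coloneqq \lim_{n\to\infty}\frac1n \sup_x \lambda\big(\gamma_x|[0,n]\big).
$$
The limit exists by subadditivity.

Recall that $f$ has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for every $\mu\in\cM$. By a theorem of Lindenstrauss \cite[Theorem~6.2]{Li}, \emph{every minimal homeomorphism of an infinite compact metric space with zero mean dimension has this property.}

\begin{theorem}\label{t.drift}
Suppose that $f$ has no periodic points and has the small boundary property. Let $g$ be a fiberwise isometry over $f$. Then, for every link $H$,
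$$
\inf\{\disp H' ;\; H' \text{ is homotopic to } H\} = \drift H.
$$
In particular, if $Y$ is compact and has finite fundamental group, then every section that is invariant up to homotopy is homotopic, for each $\epsilon>0$, to an $\epsilon$-almost invariant section.
\end{theorem}

The last assertion is \cite[Theorem~2]{Bo2} without minimality or smoothness of the base. If $Y$ is simply connected, the formula is the one that Bochi and Navas \cite[Theorem~A]{BN1} proved for nonpositively curved fibers over an arbitrary base. A common form of these two results was asked for in \cite[\S~5.5]{Bo2}. Theorem~\ref{t.drift} provides it for the bases considered here.

\subsection{About the proofs, and plan of the paper}

To produce domination we follow the scheme of \cite{ABD1,ABD2,Bo2}: make the automorphism conformal, find an almost invariant plane field, and expand along that field.

Our construction of almost invariant sections needs neither the stratifications nor the quantitative homotopy theorem used in \cite{Bo2}. We shorten a link over towers that miss only a set of small measure, and we let it be long over that set. A change of time along the paths $\gamma_x$ then spreads the length evenly.

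For the obstruction, we encode an arbitrary matrix-valued function $\phi$ in an automorphism. A tame perturbation of this automorphism has a field of subspaces $F$ with no extra expansion on average. Therefore $\phi$ cannot coincide too often with the matrix that expands $F$. But the coincidence set is the zero set of a perturbation of $\phi$. It follows that if tame automorphisms are dense, then generic functions have negligible zero sets, and this forces the mean dimension to vanish.

Section~\ref{s.deduction} derives Theorem~\ref{t.dense} from the other two theorems. Section~\ref{s.ingredients} contains the tools from topological dynamics. Theorems~\ref{t.tame} and~\ref{t.drift} are proved in Sections~\ref{s.tame} and~\ref{s.drift}. Section~\ref{s.comments} gives a further consequence and some questions.

\section{Deduction of Theorem~\ref{t.dense}}\label{s.deduction}

\subsection{From conformality to domination}

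We use the following result, which requires nothing of $f$.

\begin{otherthm}[{Bochi--Navas \cite[Corollary~2.2]{BN2}}]\label{t.BN}
Let $A\in\Aut(\E,f)$. Suppose that for each ergodic measure, all Lyapunov exponents of $A$ are equal. Then $A$ is a limit of automorphisms each of which is conformal for some Riemannian metric on $\E$.
\end{otherthm}

The hypothesis holds if $A$ is uniformly subexponentially quasiconformal.

A Riemannian metric on $\E$ induces rotation-invariant metrics on the fibers of the Grassmannian bundle of $k$-planes, and conformal automorphisms act on that bundle as fiberwise isometries. The next lemma is taken from \cite[\S~2.2]{Bo2}.

\begin{lemma}\label{l.open}
Let $B$ be conformal for some Riemannian metric, and let $0<k<m$. If $B$ has $\epsilon$-almost invariant fields of $k$-planes for all $\epsilon>0$, then $B\in\overline\cD$.
\end{lemma}

\begin{proof}
Let $\omega_i$ be $1/i$-almost invariant. Let $P_i$ and $P_i'$ be the orthogonal projections onto the subbundles $\omega_i$ and $B(\omega_i)$. For large $i$, let $R_i$ be the orthogonal factor in the polar decomposition of $P_iP_i'+(\mathrm{Id}-P_i)(\mathrm{Id}-P_i')$. It maps $B(\omega_i)$ to $\omega_i$, and $R_i\to\mathrm{Id}$. The automorphism $R_iB$ is conformal and preserves $\omega_i\oplus\omega_i^\perp$. Hence $e^{P_i/i}R_iB$ is dominated, and it converges to $B$.
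\end{proof}

\subsection{Plane bundles}

\begin{lemma}\label{l.plane}
Let $m=2$, fix any Riemannian metric on $\E$, and suppose that $\cC$ satisfies condition~\textup{(\ref{i.sub})}. Then $G(\cC)$ is dense in the odd continuous functions if and only if every conformal element of $\cC$ has $\epsilon$-almost invariant line fields for all $\epsilon>0$.
\end{lemma}

\begin{proof}
Some element of $\cC$ preserves a line field $\sigma$, and so is triangular with respect to $\sigma\oplus\sigma^\perp$. Deforming the off-diagonal entry to zero and normalizing the diagonal entries, we obtain an isometric $A_0\in\cC$ that preserves $\sigma$.

For an odd continuous $\theta\colon\hat X\to\R$, let $R_\theta$ rotate each $\E_x$ by the angle $\theta(x,o)$, measured with the orientation $o$. The conformal elements of $\cC$ are exactly the automorphisms $cA_0R_\theta$, where $c$ is a positive continuous function. Indeed, if $B\in\cC$ is conformal, join the identity to $A_0^{-1}B$ by a path, take orthogonal polar factors along the path, and lift their angles to $\R$ starting from $0$.

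Similarly, the line fields are the fields $R_\alpha\sigma$ with $\alpha\colon\hat X\to\R/\pi\Z$ odd and continuous. The oriented angle from the image of $R_\alpha\sigma$ under $cA_0R_\theta$ to the field $R_\alpha\sigma$ itself, as a function of the initial point, is
$$
\alpha\circ\hat f-\alpha-\theta \pmod\pi .
$$
If this is uniformly small, its small real lift is odd and continuous. So $cA_0R_\theta$ has $\epsilon$-almost invariant line fields for all $\epsilon>0$ if and only if $\theta\in\overline{G(\cC)}$.
\end{proof}

\subsection{End of the deduction}

\begin{proof}[Proof of Theorem~\ref{t.dense}]
Suppose that $\cD\cap\cC$ is dense in $\cC$. Then (\ref{i.sub}) is clear. By polar decomposition, $\cC$ contains an isometric automorphism, so Theorem~\ref{t.tame}(\ref{i.pos}) gives (\ref{i.mdim}). If $m=2$, every $B\in\cC$ is a limit of automorphisms with invariant line fields, and these fields are almost invariant under $B$. So Lemma~\ref{l.plane} gives (\ref{i.rot}).

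Conversely, assume the three conditions, and suppose that some nonempty open set $\cV\subset\cC$ is disjoint from $\cD$. By Theorem~\ref{t.tame}(\ref{i.zero}), $\cV$ contains a uniformly subexponentially quasiconformal automorphism. By Theorem~\ref{t.BN}, it contains an automorphism $B$ that is conformal for some metric. To reach a contradiction, it suffices to check the hypothesis of Lemma~\ref{l.open}.

If $m=2$, this follows from Lemma~\ref{l.plane}. If $m\ge3$, take a path $(A_t)_{t\in I}$ in $\cC$ such that $A_0$ preserves a field $\sigma$ of $k$-planes, $0<k<m$, and $A_1=B$. Then
$$
H_x(t)\coloneqq A_t(x)^{-1}\big(\sigma(f(x))\big)
$$
is a link for the action of $B$ on the Grassmannian bundle. The fiber of this bundle is compact and connected, with fundamental group $\Z/2\Z$. By Lindenstrauss' theorem $f$ has the small boundary property, so Theorem~\ref{t.drift} provides the almost invariant fields.
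\end{proof}

\section{Ingredients from topological dynamics}\label{s.ingredients}

\subsection{Capacity}\label{ss.cap}

The \emph{capacity} of a Borel set $C$ is $\capa C\coloneqq\sup_{\mu\in\cM}\mu(C)$. We write $\psi^{(k)}\coloneqq\sum_{j=0}^{k-1}\psi\circ f^j$. It is standard that for continuous $\psi$,
\begin{equation}\label{e.birkhoff}
\lim_{k\to\infty}\frac1k\max_X\psi^{(k)}=\max_{\mu\in\cM}\int\psi\,d\mu .
\end{equation}
Suppose that $C$ is closed and $\capa C<\delta$. Approximating $1_C$ from above and using the compactness of $\cM$, we find a continuous $\psi\ge1_C$ with $\max_\mu\int\psi\,d\mu<\delta$. It follows that $C$ has an open neighborhood of capacity less than $\delta$. It also follows, by \eqref{e.birkhoff}, that every sufficiently long orbit segment spends a proportion less than $\delta$ of its time in $C$.

\subsection{Towers}

The following uniform Rokhlin lemma is known; see Kerr and Szab\'o \cite{KS} for amenable group actions. We prove the form that we need.

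\begin{lemma}\label{l.towers}
Suppose that $f$ has no periodic points and has the small boundary property. Given $n\ge1$, $\delta>0$, and an open cover $\cU$ of $X$, there exist:
\begin{itemize}
\item finitely many open sets $W_i$, each contained in a member of $\cU$, such that the sets $f^j(W_i)$, $0\le j<n$, are pairwise disjoint;
\item a continuous $\chi\colon X\to I$ with support contained in $\bigcup_iW_i$;
\item an open set $V$ on which $\chi=1$;
\end{itemize}
such that the complement of $\Omega\coloneqq\bigcup_{j=0}^{n-1}f^j(V)$ has capacity less than $\delta$.
\end{lemma}

\begin{proof}
The Borel sets whose boundaries have zero capacity form an $f$-invariant algebra $\cB$, which contains a basis of the topology. Fix $k>n/\delta$. Cover $X$ by sets $O_1,\dots,O_p\in\cB$, each disjoint from its first $k$ iterates. Let $M_0\coloneqq\varnothing$ and
$$
M_i\coloneqq M_{i-1}\cup\Big(O_i\setminus\bigcup_{|j|\le k}f^j(M_{i-1})\Big).
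$$
The set $M\coloneqq M_p\in\cB$ is disjoint from its first $k$ iterates, and $\bigcup_{|j|\le k}f^j(M)=X$. So $\capa M\le1/k$, and the first return time to $M$ partitions $X$ into finitely many towers with floors in $\cB$.

Cut each of these into towers of height $n$, leaving fewer than $n$ floors at the top. The unused floors have total capacity at most $n/k$. Partition the bases of the new towers into finitely many elements of $\cB$ subordinate to $\cU$, and let the $W_i$ be their interiors. The complement of $\bigcup_{i,j}f^j(W_i)$ is closed and has capacity at most $n/k<\delta$. Choose an open neighborhood of it with capacity less than $\delta$. The complement of this neighborhood is a compact subset of $\bigcup_{i,j}f^j(W_i)$. Hence it is contained in $\bigcup_{j=0}^{n-1}f^j(V)$ for some open $V$ with $\overline V\subset\bigcup_iW_i$. Urysohn's lemma provides $\chi$.
\end{proof}

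\subsection{Zero sets and mean dimension}

We recall two facts from \cite[\S~2]{LW}. First, $D(\cU\vee\cU')\le D(\cU)+D(\cU')$. Second, $D(\cU)\le d$ if there is a continuous map from $X$ to a $d$-dimensional polyhedron each of whose fibers is contained in a member of $\cU$.

The next criterion is a variant of the theorem of Lindenstrauss and Weiss that the small boundary property implies zero mean dimension \cite[Theorem~5.4]{LW}; compare also \cite{Me}. The codimension $N$ is arbitrary, and this will be important.

\begin{lemma}\label{l.criterion}
Suppose that for some $N\ge1$, the maps $\phi$ with $\capa\phi^{-1}(0)=0$ form a residual subset of $C(X,\R^N)$. Then $\mdim f=0$.
\end{lemma}

\begin{proof}
Every open cover is refined by a finite join of covers of the form
$$
\cU=\big\{\{h>-1\},\{h<1\}\big\},\qquad h\in C(X,\R).
$$
To see this, take functions $h_i$ such that each set $\{h_i>-1\}$ lies in a member of the cover and the sets $\{h_i=1\}$ cover $X$. By subadditivity of $D$, it suffices to show that the limit in the definition of mean dimension vanishes for one such $\cU$.

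Fix $n\ge N$. The coordinate projections $C(X,\R^n)\to C(X,\R^N)$ are continuous and open, so they pull back residual sets to residual sets. Hence there are continuous functions $\psi_0,\dots,\psi_{n-1}$ with $|\psi_j-h\circ f^j|<1/2$ such that the closed set $C$ of points where at least $N$ of them vanish has zero capacity. Extend the sequence by $\psi_{j+n}\coloneqq\psi_j\circ f^n$.

At any point, the number of functions among $\psi_0,\dots,\psi_{ln-1}$ that vanish is at most
$$
d_l\coloneqq lN+n\max_X (1_C)^{(ln)} .
$$
By \S~\ref{ss.cap}, $d_l=lN+o(l)$ as $l\to\infty$. For each $l$, compactness gives $\delta>0$ such that at any point at most $d_l$ of these functions have absolute value less than $\delta$. Truncating them at $\pm\delta$, we obtain a continuous map from $X$ to the $d_l$-skeleton of the cube $[-\delta,\delta]^{ln}$.

On a fiber of this map, each $\psi_j$ is everywhere nonnegative or everywhere nonpositive. So the fiber is contained in a member of $f^{-j}\cU$, for each $j<ln$. Therefore $D(\bigvee_{j<ln}f^{-j}\cU)\le d_l$, and the limit in question is at most $N/n$. Now let $n\to\infty$.
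\end{proof}

\section{Proof of Theorem~\ref{t.tame}}\label{s.tame}

In this section $f$ is minimal and $X$ is infinite. We will use twice that the continuity points of a real upper semicontinuous function on a Baire space form a residual set.

\subsection{Zero mean dimension}

If $L$ has singular values $s_1\ge\dots\ge s_m$, let $\zeta(L)\coloneqq\frac12\sum_{i<j}\log(s_i/s_j)$. This is the function $\zeta$ of \cite[\S~2]{Bo1}. It is subadditive under composition, and $\kappa\le2\zeta$. The function
$$
\bar\zeta(A)\coloneqq\inf_n\frac1n\sup_x\zeta(A^n(x))=\lim_{n\to\infty}\frac1n\sup_x\zeta(A^n(x))
$$
is upper semicontinuous. If $\bar\zeta(A)=0$, then $A$ is uniformly subexponentially quasiconformal. The following result assumes nothing about the dimension of $X$.

\begin{otherthm}[{Bochi \cite[Main Lemma~3.1]{Bo1}}]\label{t.segment}
There is $a\in(0,1)$, depending only on $m$, with the following property. Let $f$ be minimal without periodic points, let $A\in\Aut(\E,f)$ be non-dominated, and let $\epsilon>0$. Then for every sufficiently large $n$ and all $x\in X$ there are linear maps $L_j\colon\E_{f^j(x)}\to\E_{f^{j+1}(x)}$, $0\le j<n$, such that
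\begin{equation}\label{e.segment}
\|L_j-A(f^j(x))\|<\epsilon \quad\text{and}\quad \zeta(L_{n-1}\cdots L_0)<n\big(a\bar\zeta(A)+\epsilon\big).
\end{equation}
\end{otherthm}

\begin{proof}[Proof of Theorem~\ref{t.tame}\textup{(\ref{i.zero})}]
It suffices to show that $\bar\zeta(A)=0$ whenever $A\notin\cD$ is a continuity point of $\bar\zeta$. Take $\epsilon>0$ so small that all linear maps $\epsilon$-close to some $A(x)$ are invertible, with $\zeta$ bounded by a constant $C>0$. Fix $n$ as in Theorem~\ref{t.segment}. The inequalities \eqref{e.segment} are strict. So $X$ has an open cover $\cU$ such that, on each member of $\cU$, the maps $L_j=L_j(x)$ can be chosen to depend continuously on $x$.

By Lindenstrauss' theorem we may apply Lemma~\ref{l.towers}, and we do so with $\delta=\epsilon/C$. Choose the maps $L_j(x)$ continuously on each $W_i$, and put
$$
B(f^j(x))\coloneqq(1-\chi(x))A(f^j(x))+\chi(x)L_j(x)\qquad(x\in W_i,\ 0\le j<n).
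$$
Let $B\coloneqq A$ elsewhere. Then $B$ is an automorphism $\epsilon$-close to $A$, and $\zeta(B^n(x))<n(a\bar\zeta(A)+\epsilon)$ for $x\in V$.

An orbit segment of large length $k$ consists of complete passages through the tower $\Omega$, at most two incomplete passages, and at most $\delta k$ points outside $\Omega$. By subadditivity, $\bar\zeta(B)\le a\bar\zeta(A)+2\epsilon$. Letting $\epsilon\to0$ and using continuity at $A$, we get $\bar\zeta(A)\le a\bar\zeta(A)$. Thus $\bar\zeta(A)=0$.
\end{proof}

\subsection{Subspaces that are not expanded}

Let $L$ be an isomorphism between $m$-dimensional inner product spaces, and let $F$ be a subspace of its domain with $0<\dim F<m$. Denote by $P_F$ the orthogonal projection onto $F$, and let
$$
\Psi(L,F)\coloneqq\frac{\log|\det(L|F)|}{\dim F}-\frac{\log|\det L|}{m}.
$$
The following properties are immediate:
\begin{gather}
\Psi(L'L,F)=\Psi(L',LF)+\Psi(L,F),\qquad |\Psi(L,F)|\le\kappa(L),\label{e.psi}\\
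\Psi(e^{rP_F},F)=r\Big(1-\frac{\dim F}{m}\Big)\ge\frac rm\qquad(r>0).\label{e.push}
\end{gather}

\begin{lemma}\label{l.field}
Let $B$ be tame and let $\eta>0$. There exist a Borel field of proper nonzero subspaces $F(x)\subset\E_x$ and a continuous field of symmetric endomorphisms $u(x)$ of $\E_x$, with $\|u(x)\|\le1$, such that for every $\mu\in\cM$,
$$
\mu\{x;\;u(x)\ne P_{F(x)}\}\le\eta\quad\text{and}\quad\int\Psi(B(x),F(x))\,d\mu(x)\le\eta .
$$
\end{lemma}

\begin{proof}
If $B$ has a dominated splitting $\E^1\oplus\E^2$, take $F\coloneqq\E^2$ and $u\coloneqq P_F$. The angle between the two bundles is bounded below. So $|\det B^n|$ is uniformly comparable to the product of the determinants on the two bundles. By domination, $\Psi(B^n(x),F(x))$ is then bounded above, uniformly in $x$ and $n\ge0$. By \eqref{e.psi}, the integral is at most $0$.

Otherwise, there is $C>0$ such that $\kappa(B^n(x))\le C+\eta n/2$ for all $x$ and $n\ge0$. We build a line field that is invariant except at rare moments. These are selected by a dynamical Voronoi tiling, a device from mean dimension theory (see \cite{GLT}).

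Fix an integer $q$ with $2/q\le\eta$ and $C/q\le\eta/2$. Let $W$ be a nonempty open set, disjoint from its first $q$ iterates, over which $\E$ has a continuous line field $e$. By minimality, there is a continuous function $\rho\ge0$, vanishing outside $W$, so large that for each $x$ at least one of the numbers
$$
\rho(f^n(x))-n^2\qquad(n\in\Z)
$$
is positive. Let $n(x)$ be the least $n$ at which these numbers attain their maximum. Let $\Delta(x)\ge0$ be the difference between the two largest of them, counted with multiplicity. Then $f^{n(x)}(x)\in W$, and $|n(x)|\le M\coloneqq(\max\rho)^{1/2}$. The function $\Delta$ is continuous, and $n(\cdot)$ is locally constant on $\{\Delta>0\}$. Define
$$
F(x)\coloneqq B^{-n(x)}\big(e(f^{n(x)}(x))\big),\qquad u(x)\coloneqq\min\{1,\Delta(x)\}\,P_{F(x)}.
$$
Then $F$ is Borel and $u$ is continuous. Outside the set $\Sigma\coloneqq\{x;\;n(f(x))\ne n(x)-1\}$ we have $B(x)F(x)=F(f(x))$.

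Fix $x$. For $t\in\Z$, the integer $p(t)\coloneqq t+n(f^t(x))$ is the least maximizer of
\begin{equation}\label{e.score}
p\mapsto\rho(f^p(x))-p^2+2pt .
\end{equation}
Adding the inequalities that express maximality at $t$ and at $t+1$, we get $p(t+1)\ge p(t)$. The inequality is strict exactly when $f^t(x)\in\Sigma$. In that case $p(t+1)-p(t)>q$, because both integers are times of visits to $W$. Since $|p(t)-t|\le M$, an orbit segment of length $k$ meets $\Sigma$ at most $(k+2M)/q$ times. In particular, $\capa\Sigma\le1/q$.

Suppose that $\Delta(x)<1$. Then at $t=0$ some $p'\ne p(0)$ gives a value of \eqref{e.score} within $1$ of the maximum. The difference between the values at $p'$ and at $p(0)$ is affine in $t$, with slope of absolute value at least $2$. Hence $p(1)\ne p(0)$ or $p(-1)\ne p(0)$. This shows that $\{u\ne P_F\}\subset\Sigma\cup f(\Sigma)$, which gives the first estimate.

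Finally, cut an orbit segment of length $k$ after each visit to $\Sigma$. By \eqref{e.psi}, the sum of $\Psi(B,F)$ over a piece of length $l$ is at most $C+\eta l/2$. So the sum over the whole segment is at most $\eta k/2+C(1+(k+2M)/q)$. Integrating, dividing by $k$, and letting $k\to\infty$, we obtain the second estimate.
\end{proof}

\subsection{Shrinking zero sets}

We prove Theorem~\ref{t.tame}(\ref{i.pos}) in contrapositive form. Assume that $A_0$ is isometric and that tame automorphisms are dense in an open neighborhood $\cV$ of $A_0$. We must show that $\mdim f=0$.

Fix $r>0$ such that $A_0e^S\in\cV$ for every continuous field $S$ of symmetric endomorphisms with $\|S\|\le r$. Let $\Sym$ be the space of symmetric $m\times m$ matrices, with the operator norm. Let $K$ be a compact subset of an open set $T\subset X$ over which $\E$ has a continuous orthonormal frame. Over $T$, we use this frame to identify endomorphisms with matrices. For $\phi\in C(X,\Sym)$, let
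$$
c(\phi)\coloneqq\capa\big(K\cap\phi^{-1}(0)\big).
$$
Every neighborhood of $K\cap\phi^{-1}(0)$ contains $K\cap(\phi')^{-1}(0)$ for all $\phi'$ close to $\phi$. So $c$ is upper semicontinuous, by \S~\ref{ss.cap}.

\begin{lemma}\label{l.shrink}
Let $\tau\coloneqq2m/(2m+1)$. For every $\phi\in C(X,\Sym)$ and $\epsilon>0$, there is $\phi'\in C(X,\Sym)$ with $\|\phi'-\phi\|\le\epsilon$ and $c(\phi')\le\tau c(\phi)+2\epsilon$.
\end{lemma}

\begin{proof}
Choose an open set $U$ with $K\cap\phi^{-1}(0)\subset U\subset T$ and $\capa U<c(\phi)+\epsilon$. Choose $\delta\in(0,\epsilon)$ so small that $K_\delta\coloneqq K\cap\{\|\phi\|\le\delta\}$ is contained in $U$. By Tietze's theorem, there is a continuous field $S$ of symmetric endomorphisms, with support in $U$, such that
$$
\|S\|\le r\ \text{ on } X,\qquad S=r\phi/\delta\ \text{ on } K_\delta .
$$
Then $A\coloneqq A_0e^S\in\cV$. Fix $\eta>0$ with $\eta+\eta/r<\epsilon$, and take a tame $B$ so close to $A$ that $\kappa(B(x)A(x)^{-1})\le\eta$ for all $x$. Let $F$ and $u$ be given by Lemma~\ref{l.field}. Extend $u|K$ to a continuous map $\tilde u\colon X\to\Sym$ with $\|\tilde u\|\le1$, and define
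$$
\phi'\coloneqq\phi-\delta\tilde u,\qquad Q\coloneqq K\cap(\phi')^{-1}(0),\qquad Q'\coloneqq Q\cap\{u=P_F\}.
$$

On $Q$ we have $\phi=\delta u$. Hence $Q\subset K_\delta\subset U$, and $S=rP_F$ on $Q'$. Since $A_0$ is isometric, $\Psi(A,F)=\Psi(e^S,F)$. By \eqref{e.psi} and \eqref{e.push},
$$
\Psi(A,F)\ge r/m\ \text{ on } Q',\qquad \Psi(A,F)\ge-2r\ \text{ on } U\setminus Q',\qquad \Psi(A,F)=0\ \text{ off } U.
$$
Moreover $\Psi(A,F)\le\Psi(B,F)+\eta$, again by \eqref{e.psi}. So for every $\mu\in\cM$,
$$
\frac rm\,\mu(Q')-2r\big(\mu(U)-\mu(Q')\big)\le\int\Psi(A,F)\,d\mu\le2\eta .
$$
This gives $\mu(Q')\le\tau\mu(U)+\eta/r$. Since $\mu(Q)\le\mu(Q')+\eta$, we conclude that $c(\phi')=\capa Q\le\tau c(\phi)+2\epsilon$.
\end{proof}

Since $\tau<1$, the lemma shows that $c$ vanishes at each of its continuity points, and therefore on a residual set. Cover $X$ by finitely many sets $K$ as above. It follows that $\capa\phi^{-1}(0)=0$ for a residual set of $\phi\in C(X,\Sym)$. Lemma~\ref{l.criterion}, with $N=m(m+1)/2$, gives $\mdim f=0$. This completes the proof of Theorem~\ref{t.tame}. \qed

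\section{Proof of Theorem~\ref{t.drift}}\label{s.drift}

\subsection{Lengths of homotopy classes}

The function $\lambda$ is $g$-invariant, is subadditive under concatenation, and vanishes on constant paths. It is also upper semicontinuous on the space of paths contained in fibers, with the compact-open topology. Indeed, work in a bundle chart, and let $\tilde c$ be an almost shortest piecewise smooth path homotopic to $c$. Any path close to $c$ is homotopic to $\tilde c$ with two short arcs attached, and the length of $\tilde c$ depends continuously on the base point. In particular, $\lambda$ is bounded on compact families of paths.

Let $(H^s)_{s\in I}$ be a homotopy of links, and let $c_x(s)\coloneqq H^s_x(0)$. The path $\gamma^0_x|[0,n]$ is homotopic to the concatenation of $c_x$, of $\gamma^1_x|[0,n]$, and of the reverse of $g^{-n}\circ c_{f^n(x)}$. Since $\lambda(c_x)$ is bounded, homotopic links have the same drift. Subadditivity gives $\drift H'\le\disp H'$ for every link $H'$. So the infimum in Theorem~\ref{t.drift} is at least $\drift H$.

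For the opposite inequality, fix $b>\drift H$ and $\eta>0$. Call a path $c$ \emph{$L$-slow} if
$$
\lambda\big(c|[s,t]\big)\le L(t-s)+\eta\qquad\text{for all } s\le t \text{ in its domain.}
$$
For a compact family of paths, the left side is bounded, and by semicontinuity it is less than $\eta$ when $t-s$ is small enough. Hence there is $L$ for which all paths in the family are $L$-slow.

\subsection{Making the link slow on average}

\begin{lemma}\label{l.average}
There exist a link $H'$ homotopic to $H$ and a positive continuous function $v$ such that each path $H'_x$ is $v(x)$-slow, and $\max_{\mu\in\cM}\int v\,d\mu<b+\eta$.
\end{lemma}

\begin{proof}
Fix $n$ such that $\lambda(\gamma_x|[0,n])<bn$ for all $x$. We claim that each $x_0\in X$ has a compact neighborhood $U$ with a continuous family of paths
$$
G_{x,s}\colon[0,n]\to Z_x\qquad(x\in U,\ s\in I)
$$
such that $G_{x,0}=\gamma_x|[0,n]$, the endpoints of $G_{x,s}$ do not depend on $s$, and $G_{x,1}$ is $b$-slow.

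To prove this, let $(G_{x_0,s})$ be a homotopy with fixed endpoints from $\gamma_{x_0}|[0,n]$ to a $b$-Lipschitz path. In a bundle chart $U_0\times Y$, the first two requirements then prescribe a continuous $Y$-valued map on the closed set
$$
\big\{(x,s,t)\in U_0\times I\times[0,n];\; x=x_0,\text{ or } s=0,\text{ or } t\in\{0,n\}\big\}.
$$
The manifold $Y$ is a neighborhood retract in a Euclidean space. So the map extends continuously to a neighborhood of this set, and such a neighborhood contains $U\times I\times[0,n]$ for small $U$. The function $\lambda(G_{x,1}|[t,t'])-b(t'-t)$ is upper semicontinuous in $(x,t,t')$ and is nonpositive when $x=x_0$. After shrinking $U$, it is less than $\eta$. The claim follows.

Choose finitely many such neighborhoods whose interiors form a cover $\cU$ of $X$. Take $L>0$ such that all the corresponding paths $G_{x,s}$, and all the paths $H_x$, are $L$-slow. Only now apply Lemma~\ref{l.towers}, with $\delta=\eta/L$. For each $W_i$, select one of the families $G$ that is defined over it, and put
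$$
H^s_{f^j(x)}(t)\coloneqq g^j\big(G_{x,\,s\chi(x)}(j+t)\big)\qquad(x\in W_i,\ 0\le j<n,\ s,t\in I).
$$
Let $H^s_y\coloneqq H_y$ at all other points $y$. By \eqref{e.gamma}, the two definitions agree where $\chi(x)=0$, so the family is continuous and $H^0=H$. The link condition holds between consecutive floors by construction. It holds on entering and leaving a tower because the endpoints of $G_{x,s}$ are fixed.

Let $H'\coloneqq H^1$. Each path $H'_y$ is $L$-slow, and it is $b$-slow if $y\in\Omega$. By \S~\ref{ss.cap}, there is a continuous $\psi\ge1_{X\setminus\Omega}$ with $\max_\mu\int\psi\,d\mu<\delta$. Take $v\coloneqq b+L\psi$.
\end{proof}

\subsection{Changing time}

Replace $H$ by the link given by Lemma~\ref{l.average}, and let $w\coloneqq v+\eta$. Reparametrize $\gamma_x$, affinely on each interval $[j,j+1]$, so that this interval is traversed in time $w(f^j(x))$ and the origin stays fixed. We obtain a continuous family of paths $\Gamma_x\colon\R\to Z_x$ with
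\begin{equation}\label{e.Gamma}
\Gamma_x(t\,w(x))=H_x(t)\quad(t\in I),\qquad \Gamma_{f(x)}(t)=g\big(\Gamma_x(t+w(x))\big)\quad(t\in\R).
\end{equation}
For a whole piece of $\Gamma_x$, the value of $\lambda$ is at most its duration. For part of a piece, it is at most the duration plus $\eta$. Any interval consists of whole pieces and at most two partial ones, so
\begin{equation}\label{e.speed}
\lambda\big(\Gamma_x|[t,t']\big)\le t'-t+2\eta\qquad(t\le t').
\end{equation}

By \eqref{e.birkhoff}, there is $k$ such that $\bar w\coloneqq w^{(k)}/k<b+2\eta$ everywhere. The continuous function $h\coloneqq\frac1k\sum_{j=1}^{k-1}w^{(j)}$ satisfies $w+h\circ f-h=\bar w$. Define
$$
H^s_x(t)\coloneqq\Gamma_x\Big((1-t)\,s\,h(x)+t\big(w(x)+s\,h(f(x))\big)\Big)\qquad(s,t\in I).
$$
By \eqref{e.Gamma}, $H^0=H$ and
$$
g(H^s_x(1))=\Gamma_{f(x)}\big(s\,h(f(x))\big)=H^s_{f(x)}(0).
$$
So $(H^s)$ is a homotopy of links. The path $H^1_x$ is the restriction of $\Gamma_x$ to an interval of length $\bar w(x)$. Hence $\disp H^1\le b+4\eta$, by \eqref{e.speed}. Since $b>\drift H$ and $\eta>0$ were arbitrary, the formula is proved.

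Finally, suppose that $Y$ is compact with finite fundamental group. The universal covers of the fibers then have uniformly bounded diameters, because in finitely many charts the metrics are comparable to a fixed metric on $Y$. So $\lambda$ is bounded, and every link has zero drift. The section of a link with displacement less than $\epsilon$ is $\epsilon$-almost invariant, and homotopic links have homotopic sections. This proves the last assertion of Theorem~\ref{t.drift}. \qed

\section{Further remarks and questions}\label{s.comments}

\subsection{The types of domination that occur robustly}

Every automorphism has a \emph{finest} dominated splitting, possibly with a single bundle, which refines all its dominated splittings. Moreover, dominated splittings vary continuously under perturbation; see \cite[\S\S~1.1, 2.3]{Bo1}. It is asked in \cite[\S~5.3]{Bo2} which types of domination occur on open subsets of a given class. Theorem~\ref{t.dense} gives the following answer.

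\begin{corollary}
Let $f$, $\E$, and $\cC$ be as in Theorem~\ref{t.dense}, and let $m=m_1+\dots+m_k$ with $m_i\ge1$. The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item on some nonempty open subset of $\cC$, the bundles of the finest dominated splitting have dimensions $m_1,\dots,m_k$, in this order;
\item some $A\in\cC$ preserves a splitting $\E^1\oplus\dots\oplus\E^k$ with these dimensions such that, whenever $m_i\ge2$, the class of $A|\E^i$ violates one of the three conditions of Theorem~\ref{t.dense}.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), and take an element $A$ of the open set with its finest splitting. If the class of some $A|\E^i$ with $m_i\ge2$ satisfied the three conditions, a perturbation inside $\E^i$ would give a dominated splitting with more than $k$ bundles. So (ii) holds.

Assume (ii). In the class of each $A|\E^i$, choose $B_i$ that is not a limit of dominated automorphisms. For large $t$, the given splitting is dominated for $B\coloneqq\bigoplus_i t^{-i}B_i\in\cC$. It has a continuation for every $B'$ close to $B$. The restriction of $B'$ to the $i$-th bundle is conjugate to a small perturbation of $t^{-i}B_i$, and so is not dominated. Hence the continuation is the finest splitting of $B'$.
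\end{proof}

\subsection{The condition in dimension two}\label{ss.schwartzman}

The group $G(\cC)$ contains the coboundaries of odd real functions. In particular it contains $\theta-\theta^{(k)}/k$ for every odd continuous $\theta$, where the Birkhoff sum is taken under $\hat f$. By \eqref{e.birkhoff}, $\theta^{(k)}/k$ is eventually uniformly small if the integrals of $\theta$ against all $\hat f$-invariant probabilities are small. So whether $\theta\in\overline{G(\cC)}$ depends only on these integrals.

Suppose that $\cC$ preserves an orientation of $\E$. Then odd functions are just functions on $X$. If $f$ is uniquely ergodic, condition~(\ref{i.rot}) says that the range of the Schwartzman asymptotic cycle is dense in $\R$. This is the condition found in \cite{ABD2}.

Suppose instead that every $\hat f$-invariant measure is preserved by reversal of orientations. Then all the integrals vanish, and condition~(\ref{i.rot}) holds automatically. This is the case whenever $\hat f$ is uniquely ergodic.

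\subsection{Questions}

The hypothesis on the base is sharp in Theorems~\ref{t.dense} and~\ref{t.tame}, but we have not shown this for Theorem~\ref{t.drift}. Suppose that, over a given infinite minimal base, the last assertion of Theorem~\ref{t.drift} holds for all fiberwise isometries. Must the mean dimension be zero? Theorem~\ref{t.tame}(\ref{i.pos}) does not decide this, since its open sets only accumulate on the isometric automorphisms.

In the same direction, when $\mdim f>0$, is every non-dominated automorphism a limit of automorphisms that lie outside $\overline\cD$?

\begin{thebibliography}{ABD2}

\bibitem[AB]{AB} A.~Avila, J.~Bochi. A uniform dichotomy for generic $\SL(2,\R)$ cocycles over a minimal base. \emph{Bull. Soc. Math. France} 135 (2007), 407--417.

\bibitem[ABD1]{ABD1} A.~Avila, J.~Bochi, D.~Damanik. Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts. \emph{Duke Math. J.} 146 (2009), 253--280.

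\bibitem[ABD2]{ABD2} A.~Avila, J.~Bochi, D.~Damanik. Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators. \emph{J. Eur. Math. Soc.} 14 (2012), 61--106.

\bibitem[Bo1]{Bo1} J.~Bochi. Generic linear cocycles over a minimal base. \emph{Studia Math.} 218 (2013), 167--188. Numbering as in arXiv:1302.5542.

\bibitem[Bo2]{Bo2} J.~Bochi. Cocycles of isometries and denseness of domination. \emph{Q. J. Math.} 66 (2015), 773--798. Numbering as in arXiv:1408.3859.

\bibitem[BN1]{BN1} J.~Bochi, A.~Navas. A geometric path from zero Lyapunov exponents to rotation cocycles. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 374--402.

\bibitem[BN2]{BN2} J.~Bochi, A.~Navas. Almost reduction and perturbation of matrix cocycles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 1101--1107. Numbering as in arXiv:1301.5464.

\bibitem[GLT]{GLT} Y.~Gutman, E.~Lindenstrauss, M.~Tsukamoto. Mean dimension of $\Z^k$-actions. \emph{Geom. Funct. Anal.} 26 (2016), 778--817.

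\bibitem[KS]{KS} D.~Kerr, G.~Szab\'o. Almost finiteness and the small boundary property. \emph{Comm. Math. Phys.} 374 (2020), 1--31.

\bibitem[Li]{Li} E.~Lindenstrauss. Mean dimension, small entropy factors and an embedding theorem. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 89 (1999), 227--262.

\bibitem[LW]{LW} E.~Lindenstrauss, B.~Weiss. Mean topological dimension. \emph{Israel J. Math.} 115 (2000), 1--24.

\bibitem[Me]{Me} T.~Meyerovitch. A new notion of dimension for dynamical systems and shift embeddability. arXiv:2601.13161.

\end{thebibliography}

\end{document}
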